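\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[subsection]
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\Kb}{\overline{K}}

\title{On rigid local systems and the second cohomology of K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be the fundamental group of a smooth complex projective variety,
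and suppose that $\Gamma$ has a complex representation with infinite image. We
show that the profinite completion of $\Gamma$ has nonzero $p$-adic cohomology in
degree two or three, for almost all $p$. We also show that $b_2(\Gamma)>0$, as
conjectured by Toledo, unless for every prime $p$ some subgroup of finite index
has a central extension by $\ZZ/p$ which does not virtually split. In particular,
Toledo's conjecture holds for linear K\"ahler groups which are good in the sense
of Serre. The essential case is the one in which all local systems are rigid.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth connected complex projective variety, let $\Gamma=\pi_1(X)$,
and let $\Gh$ be its profinite completion. A representation of $\Gamma$ in a
reductive complex group $G$ is {\it $G$-rigid} if its conjugacy class is open in
$\Hom(\Gamma,G)$. Simpson's rigidity conjecture \cite{Si} predicts that such
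representations are motivic.

For punctured curves, Katz \cite{Ka} proved the analogous statement for
$G=\GL_n$. Dettweiler and Reiter \cite{DR} verified it for a $G_2$-rigid local
system which is not $\GL_7$-rigid, and F{\ae}rgeman \cite{Fa} treats arbitrary
$G$. In higher dimension there are results in rank two and three \cite{CoS},
\cite{LS}. We do not prove the rigidity conjecture here. Instead, we use two of
its predictions which are theorems, integrality \cite{EG} and the de Rham
property \cite{Pe}, to study a problem in which rigid local systems are the main
obstacle (see \cite{Ko}, Chap.~18):

\medskip
\noindent{\bf Toledo's Conjecture:} If the fundamental group $\Gamma$ of a
compact K\"ahler manifold is infinite, then $H^2(\Gamma,\QQ)\neq 0$.
\medskip

Reznikov \cite{Re} showed that this holds if $\Gamma$ has a non-rigid irreducible
representation, or if $\Gamma$ does not have property (T). A rigid representation
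underlies a variation of Hodge structure, and the natural candidate for a nonzero
class is the Chern class of the {\it Griffiths bundle}
$\lambda=\bigotimes_m\det(\gr^m)^{\otimes m}$. But $\lambda$ comes from a period
domain, which is in general not aspherical, so it is not clear that its class is
related to $H^2(\Gamma,\QQ)$. Reznikov and Klingler--Koziarz--Maubon \cite{KKM}
obtained results under restrictions on the monodromy group or on the variation of
Hodge structure.

We impose no restriction of this kind. Call a group {\it $2$-good at $p$} if, for
every subgroup $\Gamma'$ of finite index, every class in $H^2(\Gamma',\ZZ/p)$
vanishes on a smaller subgroup of finite index. Groups which are good in the sense
of Serre (\cite{Se}, I.2.6) are $2$-good at every prime. Cohomology of profinite
groups will always be continuous cohomology.

\medskip
\noindent{\bf Theorem 1:} {\it Let $X$ be a smooth connected complex projective
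variety, and suppose that $\Gamma=\pi_1(X)$ has a finite dimensional complex
representation with infinite image.
\begin{enumerate}
\item For all but finitely many primes $p$ one has
$$H^2(\Gh,\QQ_p)\oplus H^3(\Gh,\QQ_p)\neq 0.$$
\item If $H^2(\Gamma,\QQ)=0$, then for every prime $p$ there are a subgroup
$\Gamma'\leq\Gamma$ of finite index and a central extension
$1\to\ZZ/p\to E\to\Gamma'\to 1$ such that $\ZZ/p$ lies in every subgroup of finite
index of $E$.
\item If $\Gamma$ is $2$-good at one prime, then $H^2(\Gamma,\QQ)\neq0$.
\end{enumerate}}

Linear K\"ahler groups are fundamental groups of smooth projective varieties
\cite{Cl}, so the theorem applies to all infinite linear K\"ahler groups. Parts
(i) and (ii) are unconditional restrictions on these groups, and (iii) restates
(ii). By Reznikov's theorem, (iii) is new only for groups with property (T), and
we know of no infinite group with property (T) which has been shown to be good.

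For motivic local systems the method also identifies the class, up to numerical
equivalence:

\medskip
\noindent{\bf Theorem 2:} {\it Let $f:Y\to X$ be a smooth projective morphism to a
smooth connected complex quasi-projective variety, and let $\lambda$ be the
Griffiths bundle of $R^if_*\CC$. Suppose that the action of $\pi_1(X)$ on
$H^i(Y_x,\ZZ)/\mathrm{torsion}$ factors through a group which is $2$-good at some
prime. Then there is a class $\alpha\in H^2(\pi_1(X),\QQ)$ with
$\int_C\alpha=\deg(\lambda|_C)$ for every complete curve $C\subseteq X$.}
\medskip

Both theorems are proved in Section~\ref{Sec2}, along the following lines. If all
local systems on $X$ are rigid, we descend $X$ to a $p$-adic field $K$ and
construct an integral de Rham local system $M$ whose $p$-adic Griffiths bundle has
positive degree on some curve. The Chern classes of the pro-\'etale vector bundle
$M\otimes\Oh$ come from the arithmetic fundamental group, and the Hodge--Tate
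filtration shows that they detect this degree in cohomological degree four. Since
$K$ has cohomological dimension two, this forces cohomology of $\Gh$ in degree two
or three. For a good group, degree three is excluded by Borel's computation of the
stable cohomology of $\GL_N(\ZZ)$.

The idea of comparing the Chern classes of $M\otimes\Oh$ with those of the
Hodge--Tate graded pieces is due to L.~Pan and A.~Petrov, who have announced in
lectures a formula for the characteristic classes of $p$-adic local systems.
Proposition~\ref{chern} is a weak form of their formula; we include a proof and
claim no credit for it. For families of abelian varieties a closely related Galois
action was determined in \cite{FGV}. The link between the third cohomology of
$p$-adic groups and central extensions which are not residually finite appears in
work of Hill \cite{Hi}, following Deligne \cite{De}. What is new here, to our
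knowledge, is Theorems 1 and 2.

\section{Preliminaries}

Fix a prime $p$. We write $\Lambda=\ZZ/p^n$, where $n\geq1$ varies, and
$U=\GL_N(\ZZ_p)$. A sequence of classes, homomorphisms or abelian groups indexed
by $n$ is called {\it negligible} if it is killed by a nonzero integer which does
not depend on $n$.

\subsection{Good groups}

The integral homology groups of $\GL_N(\ZZ)$ are finitely generated \cite{BS}, and
there is an $N_0$ such that $H^3(\GL_N(\ZZ),\QQ)=0$ for $N\geq N_0$ \cite{Bo}. By
the universal coefficient theorem, $H^3(\GL_N(\ZZ),\Lambda)$ is negligible for each
$N\geq N_0$.

\begin{prop}\label{good}
Let $\Gamma$ be a group and let $\rho:\Gamma\to\GL_N(\ZZ)$ be a homomorphism. The
induced map $\rho^*:H^3(U,\Lambda)\to H^3(\Gh,\Lambda)$ is negligible in each of
the following cases:
\begin{enumerate}
\item $N\geq N_0$, and $\rho$ factors through a group which is $2$-good at $p$.
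\item $H^3(\Gh,\QQ_p)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We may assume that $\Gamma$ itself is $2$-good at $p$. The limit of the
Hochschild--Serre spectral sequences of the normal subgroups $\Gamma'$ of finite
index reads
\begin{equation}\label{ss}
E_2^{a,b}=H^a\bigl(\Gh,\varinjlim H^b(\Gamma',\Lambda)\bigr)
\Longrightarrow H^{a+b}(\Gamma,\Lambda).
\end{equation}
The row $b=1$ vanishes for every group. The row $b=2$ vanishes by hypothesis and
induction on $n$. Hence $H^3(\Gh,\Lambda)\to H^3(\Gamma,\Lambda)$ is injective. Its
composition with $\rho^*$ factors through $H^3(\GL_N(\ZZ),\Lambda)$.

(ii) The groups $H^i(U,\ZZ/p)$ are finite \cite{La}, so the $\ZZ_p$-modules
$H^i(U,\ZZ_p)$ are finitely generated (\cite{Ta}, \S2). The image of
$H^3(U,\ZZ_p)$ in the torsion module $H^3(\Gh,\ZZ_p)$ is therefore finite. The
cokernel of $H^3(U,\ZZ_p)\to H^3(U,\Lambda)$ embeds into the finite group
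$H^4(U,\ZZ_p)_{\rm tors}$. The claim follows.
\end{proof}

\subsection{De Rham local systems}

Let $K$ be a finite extension of $\QQ_p$, with absolute Galois group $G_K$ and
cyclotomic character $\chi$. Let $X$ be a smooth projective geometrically connected
$K$-variety. A de Rham $\QQ_p$-local system $M$ on $X$ gives rise to a flat vector
bundle $D(M)$ of the same rank, with a decreasing filtration by subbundles which
satisfies Griffiths transversality. These data are algebraic by GAGA. We apply the
same terms to a $\ZZ_p$-local system by inverting $p$. We need the following facts.

\begin{itemize}
\item[(D1)] $D$ is a tensor functor to filtered flat bundles and commutes with
pullback. On a point it is Fontaine's functor $D_\dR$, which takes injections to
strict injections. See \cite{LZ}, Thm.~3.9.
\item[(D2)] The representation $H^i(X_{\Kb},M)$ is de Rham, one has
$D_\dR(H^i(X_{\Kb},M))=H^i_\dR(X,D(M))$, and the Hodge--de Rham spectral sequence
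of $D(M)$ degenerates. See \cite{S1}, Thm.~8.4.
\item[(D3)] On the pro-\'etale site of $X$, the bundle $M\otimes\Oh$ has a finite
filtration whose graded pieces are the bundles $\gr^mD(M)\otimes\Oh(-m)$. This is
the Hodge--Tate filtration; see \cite{S1}, Prop.~7.9, and \cite{CaS}, \S2.2.
\item[(D4)] If $f:Y\to X$ is smooth and projective, then $R^if_*\QQ_p$ is de Rham,
and $D(R^if_*\QQ_p)$ is the Gauss--Manin bundle with its Hodge filtration. See
\cite{S1}, Thm.~8.8.
\item[(D5)] A $\overline{\QQ}_p$-local system on $X$ which is irreducible on
$X_{\Kb}$ becomes de Rham after a twist by a character of $G_K$. This is the main
theorem of \cite{Pe}.
\end{itemize}

If $X=C$ is a curve, we define the {\it Griffiths degree} of $M$ by
$$g(M)=\sum_m m\,\deg\gr^mD(M)=\sum_{a\in\ZZ}\deg\Fil^aD(M).$$
The second equality holds because a flat bundle has degree zero.

\begin{prop}\label{pos}
Let $M$ be a de Rham local system on $C$. Then $g(M)\geq0$. If $g(M)=0$, then the
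vector bundle $D(M)$ is semistable on $C_{\Kb}$.
\end{prop}

\begin{proof}
We enlarge $K$ whenever necessary. Let
$\theta:\gr^m\to\gr^{m-1}\otimes\Omega^1_C$ be the map induced by the connection. We
claim that every graded $\theta$-stable subbundle $F\subseteq\gr D(M)$ has degree at
most zero.

Suppose that $F$ has rank $k$ and positive degree. Some power $(\det F)^{\otimes j}$
has a nonzero section $s$, and $s$ has a zero. Put $M'=(\bigwedge^kM)^{\otimes j}$.
By (D1), $s$ is a section of $\gr^mD(M')$ for some $m$. It is killed by $\theta$,
because $\theta|_F$ has trace zero. By the degeneration in (D2), $s$ lifts to a
horizontal section $w$ of $\Fil^mD(M')$. Again by (D2), $w$ belongs to $D_\dR(W)$,
where $W=H^0(C_{\Kb},M')$. For every point $y$ the map $D_\dR(W)\to D(M')_y$ is a
strict injection. So $s(y)=0$ if and only if $w\in\Fil^{m+1}D_\dR(W)$. This
condition does not depend on $y$, which is a contradiction.

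The claim, applied to $\bigoplus_{m<a}\gr^m$, gives $\deg\Fil^a\geq0$ for all $a$.
Thus $g(M)\geq0$. If $g(M)=0$, then all $\Fil^a$ and all $\gr^a$ have degree zero.
For a subbundle $F\subseteq\gr^a$, the claim applied to
$F\oplus\bigoplus_{m<a}\gr^m$ then gives $\deg F\leq0$. Hence $D(M)$ is a successive
extension of semistable bundles of degree zero.
\end{proof}

\subsection{Chern classes}

The group $G_K$ has cohomological dimension two. For a smooth projective
geometrically connected $K$-curve $C$, the Hochschild--Serre spectral sequence
therefore gives an isomorphism
$$\mathrm{tr}_C:H^4(C,\Lambda(2))\simeq H^2\bigl(G_K,H^2(C_{\Kb},\Lambda(2))\bigr)
\simeq H^2(G_K,\Lambda(1)).$$
A $\ZZ_p$-local system $M$ of rank $N$ on $C$ defines a homomorphism
$\pi_1^{\text{\'et}}(C)\to G_K\times U$. For a cohomology class $u$ of $G_K\times U$
we denote its pullback to $C$ by $u(M)$.

\begin{prop}\label{chern}
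There are classes $u_n\in H^4(G_K\times U,\Lambda(2))$ and
$h_n\in H^2(G_K,\Lambda(1))$ with the following properties:
\begin{enumerate}
\item For every $C$ and every de Rham $M$ as above,
$\mathrm{tr}_C(u_n(M))=-2\,g(M)\,h_n$.
\item The sequence $(h_n)$ is not negligible.
\end{enumerate}
\end{prop}

\begin{proof}
We work with locally free $\Oh$-modules on small $v$-stacks $S$ over $\QQ_p$, and
with $v$-cohomology. For a locally spatial diamond, the $v$-cohomology of
$\Lambda(i)$ is \'etale cohomology. For a projective $K$-variety it is the \'etale
cohomology of the scheme. See \cite{S2}, \S\S14--15, and \cite{Hu}, Thm.~3.7.2;
these comparisons allow $p$-torsion coefficients.

The Kummer sequence defines $c_1(L)\in H^2(S,\Lambda(1))$ for a line bundle $L$.
Let $V$ be a bundle of rank $N$, let $\pi:\PP(V)\to S$ be its bundle of lines, and
put $\xi=c_1(\mathcal O(1))$. The powers of $\xi$ give an isomorphism
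$$\bigoplus_{i=0}^{N-1}\Lambda(-i)[-2i]\simeq R\pi_*\Lambda.$$
Indeed, we may assume that $S$ is affinoid perfectoid and that $V$ is trivial. The
assertion can then be checked on the \'etale site, over the geometric points of
$S$, where it follows from Huber's comparison theorem. As usual, we obtain
functorial Chern classes from the relation $\sum_i c_i(V)\xi^{N-i}=0$, with $c_0=1$.

Suppose that $V$ has a filtration whose graded pieces are line bundles
$L_1,\ldots,L_N$. Then $\prod_i(\xi+c_1(L_i))=0$. To see this, let
$V'=\ker(V\to L_N)$, and let $j$ be the inclusion of the open complement of
$\PP(V')$ in $\PP(V)$. By induction, the product of the first $N-1$ factors vanishes
on $\PP(V')$, so it comes from the cohomology of $j_!\Lambda(N-1)$. The last factor
is killed by $j^*$, since $\mathcal O(-1)\to L_N$ is an isomorphism outside
$\PP(V')$. Hence the product is zero. It follows that
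\begin{equation}\label{roots}
c_1(V)^2-2c_2(V)=\sum_ic_1(L_i)^2.
\end{equation}

Let $\CC_p$ be the completion of $\Kb$, and let $B=[\Spa(\CC_p)/(G_K\times U)]$,
where $U$ acts trivially. The Cartan--Leray spectral sequence gives
$H^*(B,\Lambda(i))=H^*(G_K\times U,\Lambda(i))$. The semilinear representation
$\ZZ_p^N\otimes\CC_p$ defines a vector bundle $V_B$ on $B$. We put
$$u_n=c_1(V_B)^2-2c_2(V_B),\qquad h_n=c_1(\Oh(1)),$$
where $\Oh(1)$ is viewed as a line bundle on $[\Spa(\CC_p)/G_K]$.

The local system $M$ defines a morphism from the diamond of $C$ to $B$, and $V_B$
pulls back to $M\otimes\Oh$. Choose a complete flag of algebraic subbundles in each
$\gr^mD(M)$, and let $y_{m,k}$ be the first Chern classes of its quotients. By (D3)
and \eqref{roots},
$$u_n(M)=\sum_{m,k}(y_{m,k}-m\,h_n)^2.$$
We have $h_n^2=0$, because $H^4(G_K,\Lambda(2))=0$. We also have $y_{m,k}^2=0$,
because a divisor class on a curve has two representatives with disjoint supports.
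Thus $u_n(M)=-2h_n\cup\sum m\,y_{m,k}$, and (i) follows. Part (ii) is proved in the
Appendix.
\end{proof}

\section{The proof of Theorems 1 and 2}\label{Sec2}

A {\it $p$-adic model} of a finite collection of complex varieties and morphisms
consists of a finite extension $K/\QQ_p$, a field isomorphism $\Kb\simeq\CC$, and a
descent of the collection to $K$. Such a model exists for every $p$. Indeed, the
collection is defined over a finitely generated field $k\subseteq\CC$, the field $k$
embeds into some $K$, and $\Kb$ and $\CC$ are isomorphic over $k$. For a model of
$X$, the geometric \'etale fundamental group is $\Gh$. We denote the arithmetic one
by $\Pi$, so that $\Pi/\Gh=G_K$.

\subsection{Construction of an arithmetic local system}

\begin{prop}\label{constr}
Let $X$ and $\Gamma$ be as in Theorem 1, and assume that $H^1(\Gamma,V)=0$ for every
finite dimensional complex representation $V$. Let $C\subseteq X$ be a smooth curve
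which is a complete intersection of general hyperplane sections. Then for every
prime $p$ there are a $p$-adic model of $(X,C)$ and a de Rham $\ZZ_p$-local system
$M$ on it such that:
\begin{enumerate}
\item The geometric monodromy of $M$ is induced by a homomorphism
$\Gamma\to\GL_N(\ZZ)$ with $N\geq N_0$.
\item $g(M|_C)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it The lattice.} The assumption implies that all representations of $\Gamma$ are
semisimple and that $\Gamma^{\rm ab}$ is finite. It also implies that all conjugacy
classes in $\Hom(\Gamma,\GL_r(\CC))$ are open, so there are finitely many for each
$r$. Every irreducible representation is cohomologically rigid and has a
determinant of finite order. By the main theorem of \cite{EG}, it is therefore
defined over the ring of integers of a number field.

Choose $r$ such that some irreducible representation of dimension $r$ has infinite
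image, and let $V_1,\ldots,V_s$ be all the irreducible representations of this
dimension. The map $\CC[\Gamma]\to\prod_i\End(V_i)$ is surjective. Its kernel is
stable under $\mathrm{Aut}(\CC)$, hence is defined over $\QQ$. Together with
integrality, this shows that the image $A$ of $\ZZ[\Gamma]$ is a finitely generated
free $\ZZ$-module with
$$A\otimes\CC=\prod_i\End(V_i).$$

{\it An unstable bundle.} The image of $\Gamma$ in the lattice $A$ is infinite, hence
unbounded. So one of the representations, say $V_1$, is not unitary. Being rigid,
$V_1$ underlies a polarized complex variation of Hodge structure (\cite{Si},
Lemma~4.5), and this variation has at least two nonzero Hodge bundles. By the
Lefschetz theorem, $V_1|_C$ is irreducible, so its Higgs bundle is stable of degree
zero. The Hodge bundles other than the top one form a proper Higgs subbundle. Hence
the smallest nonzero step of the Hodge filtration has positive degree on $C$. Thus
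the vector bundle underlying $V_1|_C$ is not semistable.

{\it Descent.} Choose a point $x\in C$ and a $p$-adic model of $(X,C,x)$. Then
$\Pi=\Gh\rtimes G_K$. Via $\Kb\simeq\CC$, the $V_i$ are exactly the continuous
irreducible $\Kb$-representations of $\Gh$ of dimension $r$; here we use integrality
again. So $G_K$ permutes them, and it acts continuously on the quotient
$A_p=A\otimes\ZZ_p$ of $\ZZ_p[[\Gh]]$. Letting $\Gh$ act by left multiplication, we
obtain a representation of $\Pi$ on $A_p$. Let $M$ be the sum of the corresponding
local system and a trivial one of rank $N_0$. Then (i) holds.

After enlarging $K$, the group $G_K$ preserves each factor $\End(V_i)$. It acts on
this factor through a continuous homomorphism to $\mathrm{PGL}_r(F)$, where $F$ is a
finite extension of $\QQ_p$ over which all $V_i$ are defined. The map
$\mathrm{SL}_r(F)\to\mathrm{PGL}_r(F)$ is an isomorphism on small open subgroups, so
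the homomorphism lifts after a further enlargement of $K$. Then $V_i$ extends to an
$F$-local system $L_i$ on the model, and
$$A_p\otimes F\simeq\bigoplus_iL_i\otimes_F L_{i,x}^\vee ,$$
where the second factors are pulled back from $\mathrm{Spec}(K)$. The right hand
side does not change if $L_i$ is twisted by a character of $G_K$. By (D5) we may
assume, after enlarging $F$, that all $L_i$ are de Rham. Hence $M$ is de Rham.

{\it The Griffiths degree.} We may assume that $K$ contains all conjugates of $F$.
Let $D_i$ be the component of $D(L_i)$ which belongs to one fixed embedding
$F\to K$. It is a flat bundle of rank $r$, and a direct summand of $D(M)$. By (D1)
and (D2),
$$\dim_K\Hom_\nabla(D_i,D_j)=\dim\Hom_\Gamma(V_i,V_j)=\delta_{ij}.$$
Flat bundles on $X_{\Kb}$ correspond to complex representations of $\Gamma$, so they
are semisimple. Therefore $D_1,\ldots,D_s$ are geometrically irreducible and
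pairwise non-isomorphic. There are only $s$ irreducible flat bundles of rank $r$, so
one of the $D_i$ is the flat bundle of the complex local system $V_1$. (We do not
need to know which one.) It follows that $D(M)$ is not semistable on $C_{\Kb}$, and
Prop.~\ref{pos} gives (ii).
\end{proof}

\subsection{Vanishing of the Griffiths degree}

Let $X$ be a $p$-adic model of a smooth connected complex variety with fundamental
group $\Gamma$. Let $z=\sum_jn_jC_j$ be a finite integral combination of smooth
projective geometrically connected $K$-curves with morphisms to $X$. Pullback and
integration define a $G_K$-equivariant map
$$\textstyle\int_z:H^2(\Gh,\Lambda(1))\longrightarrow\Lambda.$$

\begin{prop}\label{van}
Let $M$ be a $\ZZ_p$-local system of rank $N$ on $X$ which is de Rham on each $C_j$.
Assume that $\int_z$ is negligible, and that the map
$H^3(U,\Lambda)\to H^3(\Gh,\Lambda)$ defined by $M$ is negligible. Then
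$\sum_jn_j\,g(M|_{C_j})=0$.
\end{prop}

\begin{proof}
We compare the Hochschild--Serre spectral sequences of $G_K\times U$, of $\Pi$ and
of the $C_j$ over $G_K$. Write $F^\bullet$ for the resulting filtrations in degree
four. In each case $F^3=0$.

The group $G_K$ acts on $H^4(U,\Lambda(2))$ through the scalars $\chi^2$. Since
$\chi^2\neq1$, the invariants are killed by an integer $a_1\neq0$ independent of
$n$. Hence $a_1u_n\in F^1H^4(G_K\times U,\Lambda(2))$. Modulo $F^2$, this class is
represented by an element of $H^1(G_K,H^3(U,\Lambda(2)))$.

Let $a_2\neq0$ kill the maps $H^3(U,\Lambda)\to H^3(\Gh,\Lambda)$. Then the pullback
of $a_1a_2u_n$ to $\Pi$ lies in $F^2H^4(\Pi,\Lambda(2))$. It is therefore the image
of an element
$$y_n\in H^2\bigl(G_K,H^2(\Gh,\Lambda(2))\bigr).$$
By functoriality, $\mathrm{tr}_{C_j}(a_1a_2u_n(M|_{C_j}))$ is the image of $y_n$ in
$H^2(G_K,\Lambda(1))$ under the map induced by $\int_{C_j}$.

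Let $a_3\neq0$ kill the maps $\int_z$. Summing over $j$ and using
Prop.~\ref{chern}~(i), we find
$$2a_1a_2a_3\Bigl(\sum_jn_j\,g(M|_{C_j})\Bigr)h_n=0\qquad\text{for all }n.$$
The assertion follows from Prop.~\ref{chern}~(ii).
\end{proof}

\subsection{Proof of Theorem 1}

Suppose first that $H^1(\Gamma,V)\neq0$ for some finite dimensional complex
representation $V$. This case is known for $\Gamma$ (see \cite{Re}, \cite{KKM}); we
recall the argument in order to obtain (i). We may take $V$ irreducible. Let
$\omega$ be an ample class and let $d=\dim X$. By the hard Lefschetz theorem for
semisimple local systems (\cite{Si}, Lemma~2.6) and Poincar\'e duality, there are
$a\in H^1(\Gamma,V)$ and $b\in H^1(\Gamma,V^\vee)$ with
$$\int_Xa\cup b\cup\omega^{d-1}\neq0.$$
Thus $H^2(\Gamma,\QQ)\neq0$, and (ii) and (iii) hold.

The representation $V$ and cocycles for $a$ and $b$ are defined over a finitely
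generated ring $R\subseteq\CC$. By Noether normalization, for almost all $p$ the ring
$R$ embeds into the ring of integers of a finite extension $F/\QQ_p$. The
representation and the cocycles then extend continuously to $\Gh$. Their cup product
is a class in $H^2(\Gh,F)$ whose image in $H^2(X,F)$ is nonzero. This gives (i).

\medskip
Now suppose that $H^1(\Gamma,V)=0$ for all $V$. Let $p$ be any prime, and take $C$
and $M$ from Prop.~\ref{constr}. Since $g(M|_C)>0$, Prop.~\ref{van} shows that the
two maps
\begin{equation}\label{two}
\textstyle\int_C:H^2(\Gh,\Lambda)\to\Lambda,\qquad
H^3(U,\Lambda)\to H^3(\Gh,\Lambda)
\end{equation}
cannot both be negligible. Here we have trivialized the Tate twist over $\CC$.

Assume that $H^2(\Gh,\QQ_p)=H^3(\Gh,\QQ_p)=0$. The second map in \eqref{two} is
negligible by Prop.~\ref{good}~(ii). By \eqref{ss}, $H^2(\Gh,\ZZ/p)$ embeds into the
finite group $H^2(\Gamma,\ZZ/p)$. Hence $H^2(\Gh,\QQ_p/\ZZ_p)$ is cofinitely
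generated. Its maximal divisible subgroup is the image of $H^2(\Gh,\QQ_p)$
(\cite{Ta}, Prop.~2.3), so it is finite. The first map in \eqref{two}, followed by
the inclusion $\Lambda\subseteq\QQ_p/\ZZ_p$, factors through this finite group. So it
is negligible as well. This contradiction proves (i).

Assume next that $H^2(\Gamma,\QQ)=0$. Then the image of $[C]$ in $H_2(\Gamma,\ZZ)$
is torsion, so the first map in \eqref{two} is negligible. The second one is
therefore not negligible, and by Prop.~\ref{good}~(i) the group $\Gamma$ is not
$2$-good at $p$. This proves (iii).

It also shows that some subgroup $\Gamma'$ of finite index has a central extension
$E$ by $\ZZ/p$ which splits over no subgroup of finite index. A subgroup of finite
index of $E$ which does not contain $\ZZ/p$ would meet it trivially, and would give
such a splitting. This proves (ii). \qed

\subsection{Proof of Theorem 2}

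Put $\Gamma=\pi_1(X)$. It suffices to show that $\deg(\lambda|_z)=0$ for every
integral combination $z$ of complete curves whose image in $H_2(\Gamma,\QQ)$ is zero.
Indeed, the degree of $\lambda$ is then a well defined linear form on the span of the
curve classes in $H_2(\Gamma,\QQ)$, and any linear extension of it is a class
$\alpha$ as required.

Let $p$ be the prime of the hypothesis. Choose a $p$-adic model of $f$ and of the
normalizations of the curves in $z$. Let $M$ be the sum of
$R^if_*\ZZ_p/\mathrm{torsion}$ and a trivial local system of rank $N_0$. By (D4), $M$
is de Rham on each of these curves, and its Griffiths degree is the degree of
$\lambda$. The map $\int_z$ is negligible because $z$ is torsion in
$H_2(\Gamma,\ZZ)$. The map on $H^3$ is negligible by Prop.~\ref{good}~(i). Now apply
Prop.~\ref{van}. \qed

\begin{rem}
The proof uses goodness only to kill the image of $H^3(U,\QQ_p)$ in
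$H^3(\Gh,\QQ_p)$. For an arithmetic lattice with the congruence subgroup property
this image is nonzero, and extensions as in Theorem 1 (ii) do exist \cite{Hi}. So
Theorem 1 does not prevent such a lattice from being a K\"ahler group.
\end{rem}

\section{Appendix: The Chern class of the Tate twist}

We prove Prop.~\ref{chern}~(ii). Suppose that $ah_n=0$ for all $n$, where $a$ is a
nonzero integer. This remains true if $K$ is enlarged, so we may assume that $K$
contains the $2p$-th roots of unity. Then $K_\infty=K(\mu_{p^\infty})$ is a
$\ZZ_p$-extension of $K$. Let $\gamma$ be a topological generator of its Galois
group, and let $K_m$ be the layer of degree $p^m$. It contains the $2p^{m+1}$-th
roots of unity.

Line bundles on $[\Spa(\CC_p)/G_K]$ are the same as one-dimensional continuous
semilinear $\CC_p$-representations of $G_K$. By the Kummer sequence, for every $n$
there is such a representation $W$ with $W^{\otimes p^n}\simeq\CC_p(a)$. Its Sen
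weight is $a/p^n$.

By Sen's theorem \cite{Sen}, $W$ has a basis vector $e$ which is fixed by
$G_{K_\infty}$ and satisfies $\gamma e=te$, with $t\in K_m^\times$ for some $m$. Then
$\gamma^{p^m}e=ve$, where $v=\mathrm N_{K_m/K}(t)$. By continuity $v^{p^j}\to1$, so
$v$ is a principal unit and $t$ is a unit. The definition of the Sen weight gives
$$\frac{a}{p^n}=\frac{\log v}{p^m\log\chi(\gamma)}.$$
By local class field theory, the norm to $\QQ_p$ of a unit of $\QQ_p(\mu_{p^k})$ is
congruent to $1$ modulo $p^k$. Hence
$$\mathrm{Tr}_{K/\QQ_p}(\log v)=\log\mathrm N_{K_m/\QQ_p}(t)\in p^m\ZZ_p.$$
Taking traces in the previous equation, we obtain
$$a\,[K:\QQ_p]\,\log\chi(\gamma)\in p^n\ZZ_p .$$
The left hand side is nonzero and does not depend on $n$. This is a contradiction.
\qed

\begin{thebibliography}{99}
\bibitem{Bo} A.~Borel, Stable real cohomology of arithmetic groups,
{\it Ann. Sci. \'Ecole Norm. Sup.} 7 (1974).
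\bibitem{BS} A.~Borel and J.-P.~Serre, Corners and arithmetic groups,
{\it Comment. Math. Helv.} 48 (1973).
\bibitem{CaS} A.~Caraiani and P.~Scholze, On the generic part of the cohomology of
compact unitary Shimura varieties, {\it Ann. of Math.} 186 (2017).
\bibitem{Cl} B.~Claudon, Smooth families of tori and linear K\"ahler groups,
{\it Ann. Fac. Sci. Toulouse Math.} 27 (2018).
\bibitem{CoS} K.~Corlette and C.~Simpson, On the classification of rank-two
representations of quasiprojective fundamental groups, {\it Compos. Math.} 144 (2008).
\bibitem{De} P.~Deligne, Extensions centrales non r\'esiduellement finies de groupes
arithm\'etiques, {\it C. R. Acad. Sci. Paris} 287 (1978).
\bibitem{DR} M.~Dettweiler and S.~Reiter, On exceptional rigid local systems,
arXiv preprint (2006).
\bibitem{EG} H.~Esnault and M.~Groechenig, Cohomologically rigid local systems and
integrality, {\it Selecta Math.} 24 (2018).
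\bibitem{Fa} J.~F{\ae}rgeman, Motivic realization of rigid $G$-local systems on curves
and tamely ramified geometric Langlands, arXiv:2405.18268.
\bibitem{FGV} T.~Feng, S.~Galatius and A.~Venkatesh, The Galois action on symplectic
K-theory, {\it Invent. Math.} 230 (2022).
\bibitem{Hi} R.~Hill, Non-residually finite extensions of arithmetic groups,
{\it Res. Number Theory} 5 (2019).
\bibitem{Hu} R.~Huber, {\it \'Etale cohomology of rigid analytic varieties and adic
spaces}, Vieweg, 1996.
\bibitem{Ka} N.~Katz, {\it Rigid local systems}, Princeton Univ. Press, 1996.
\bibitem{KKM} B.~Klingler, V.~Koziarz and J.~Maubon, On the second cohomology of
K\"ahler groups, {\it Geom. Funct. Anal.} 21 (2011).
\bibitem{Ko} J.~Koll\'ar, {\it Shafarevich maps and automorphic forms}, Princeton Univ.
Press, 1995.
\bibitem{LS} A.~Langer and C.~Simpson, Rank 3 rigid representations of projective
fundamental groups, {\it Compos. Math.} 154 (2018).
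\bibitem{La} M.~Lazard, Groupes analytiques $p$-adiques, {\it Publ. Math. IH\'ES} 26
(1965).
\bibitem{LZ} R.~Liu and X.~Zhu, Rigidity and a Riemann--Hilbert correspondence for
$p$-adic local systems, {\it Invent. Math.} 207 (2017).
\bibitem{Pe} A.~Petrov, Geometrically irreducible $p$-adic local systems are de Rham up
to a twist, {\it Duke Math. J.} 172 (2023).
\bibitem{Re} A.~Reznikov, The structure of K\"ahler groups I: second cohomology, in:
{\it Motives, polylogarithms and Hodge theory, Part II}, International Press, 2002.
\bibitem{S1} P.~Scholze, $p$-adic Hodge theory for rigid-analytic varieties,
{\it Forum Math. Pi} 1 (2013); corrigendum, ibid. 4 (2016).
\bibitem{S2} P.~Scholze, \'Etale cohomology of diamonds, arXiv:1709.07343.
\bibitem{Sen} S.~Sen, Continuous cohomology and $p$-adic Galois representations,
{\it Invent. Math.} 62 (1980).
\bibitem{Se} J.-P.~Serre, {\it Galois cohomology}, Springer, 1997.
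\bibitem{Si} C.~Simpson, Higgs bundles and local systems, {\it Publ. Math. IH\'ES} 75
(1992).
\bibitem{Ta} J.~Tate, Relations between $K_2$ and Galois cohomology,
{\it Invent. Math.} 36 (1976).
\end{thebibliography}

\end{document}
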